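\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of backwards uniqueness at AC singularities]{A short proof of backwards uniqueness for mean curvature flow with asymptotically conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniels-Holgate and Hershkovits proved that two compact mean curvature flows which reach the same singular slice through asymptotically conical singularities agree at all earlier times. We give a short proof of their theorem. One elementary weighted energy inequality on the closed hypersurface is applied, with two different weights, to a truncation of the signed distance between the flows. No unique continuation or backwards uniqueness theorem is quoted. In particular, we do not need to know in advance that the two singularities have the same model.
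\end{abstract}

\maketitle

\section{Introduction}

A family of compact hypersurfaces $M_t\subseteq\R^{n+1}$, always taken to be embedded and without boundary, is a mean curvature flow (MCF) if
\[
\left(\frac{dx}{dt}\right)^{\perp}=\vec H .
\]
A smooth flow is determined by its initial slice and, by a theorem of Huang \cite{Huang}, also by its final slice. A compact flow becomes singular in finite time, however, and the singular slice need not determine the past: every convex hypersurface contracts to a point. Daniels-Holgate and Hershkovits \cite{DHH} discovered that it does determine the past for the following class of singularities.

\begin{definition}[Asymptotically conical singularity]\label{def_AC}
A MCF has an \textbf{asymptotically conical} (AC) singularity at $(x_0,t_0)$ if there are a smooth non-compact hypersurface $\Sigma$, solving the self-shrinker equation $\vec H+x^\perp/2=0$, and a cone $\mathcal C$, smooth away from $0$, such that
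\[
\lim_{t\to t_0}\frac{M_t-x_0}{\sqrt{t_0-t}}=\Sigma\ \text{ in }C^\infty_{\rm loc}(\R^{n+1}),\qquad
\lim_{s\to0}s\Sigma=\mathcal C\ \text{ in }C^\infty_{\rm loc}(\R^{n+1}\setminus\{0\}),
\]
both with multiplicity one.
\end{definition}

Our purpose is to give a short proof of their main theorem.

\begin{theorem}[Backwards uniqueness at AC singularities \cite{DHH}]\label{thm_main}
For $i=1,2$, let $(M^i_t)_{t\in[0,t_0]}$ be a compact MCF in $\R^{n+1}$ which is smooth except at $(0,t_0)$, where it has an AC singularity. Then $M^1_{t_0}=M^2_{t_0}$ implies $M^1_t=M^2_t$ for all $t\in[0,t_0]$.
\end{theorem}

As in \cite{DHH}, finitely many singular points may be allowed; see Remark \ref{rem_several}.

\subsection{Comparison to previous works}
The proof in \cite{DHH} shows that the two flows approach each other at a rate $\exp(-(t_0-t)^{-\beta})$, and that any such rate forces them to coincide. It begins by using Wang's uniqueness theorem for AC shrinkers \cite{Wang} to write one flow as a graph over the other. The rate is then obtained in three stages: from the Carleman estimate of Escauriaza--Fern\'andez \cite{EF}, from an adaptation of the Carleman estimates of \cite{ESS,Wang}, and from a stability theorem for the lateral Cauchy problem \cite{Isakov}. Uniqueness follows by gluing two further Carleman estimates, of Lees--Protter type \cite{LP}, and appealing to the smooth theory.

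A similar scheme was later used in \cite{DHHS} for a linear equation at non-degenerate cylindrical singularities. Frequency arguments give uniqueness under an assumed rate for compact singularities \cite{DHH2} and for global graphs over an AC shrinker \cite{Song}. We know of no proof of Theorem \ref{thm_main} other than the original one.

We keep the two-step plan of \cite{DHH}. We also keep two ideas from its uniqueness step: the time weight $\exp(\alpha t^{-\beta})$, and the use of the Gaussian only near the core of the singularity. The simplification comes from three changes.
\begin{enumerate}[(A)]
\item The graph function is replaced by a truncated signed distance. This satisfies the required differential inequality whether or not the flows are close, so Wang's theorem is not needed.
\item One weight, defined on the whole compact hypersurface, replaces the three stages in the proof of the rate. There is no spatial boundary, so no preliminary Gaussian decay is needed.
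\item Truncating the exponent of the Gaussian, instead of cutting off the solution, reduces the uniqueness step to one short computation on the whole time interval.
\end{enumerate}

The devices behind these changes have precedents. Truncated distance functions are familiar from phase transitions \cite{EvSS}. Lemma \ref{lem_energy} is the usual commutator computation behind Carleman estimates; compare \cite{EF,ESS} and \cite[Lemma 3.3]{Wang}. Weights growing like $|x|^p$ with $1<p<2$ were used on conical ends in \cite{Wang}. Wu and Zhang \cite{WZ} multiplied a power of this size by a convex function of time, and observed that one Carleman inequality then suffices in a half-space. Lemma \ref{lem_weight} combines H\"ormander's convexification \cite{Hor} with the Fursikov--Imanuvilov device of moving critical points by a diffeomorphism \cite{FI}.

None of these results is invoked below. We quote only standard facts about MCF: the avoidance principle, area ratio bounds, pseudolocality and interior estimates.

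\subsection{Proof outline}
We reverse time. From now on $(M^i_t)_{t\in[0,T]}$, $i=1,2$, are compact \textbf{backwards} mean curvature flows, with normal velocity $-\vec H$, which are smooth except for an AC singularity at $(0,0)$. We write
\[
M_t=M^1_t,\qquad \rho=\sqrt{|x|^2+t}.
\]
Let $u:M_t\to\R$ be the signed distance to $M^2_t$, truncated at a small multiple of $\rho$. It is defined in Lemma \ref{lem_u}, and it vanishes exactly on $M^1_t\cap M^2_t$.

\begin{theorem}[Rate of convergence]\label{thm_rate}
If $M^1_0=M^2_0$, then with $\beta=1/9$
\begin{equation}\label{decay}
\int_{M_{t_j}}u^2\le\exp\big(-t_j^{-\beta}\big)\qquad\text{for some sequence }t_j\downarrow0 .
\end{equation}
\end{theorem}

\begin{theorem}[Conditional uniqueness]\label{thm_cond}
If \eqref{decay} holds for some $\beta>0$, then $u\equiv0$ for $0<t\le T$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main} (Backwards uniqueness at AC singularities)]
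The two theorems give $M^1_t\subseteq M^2_t$ for all $t$. Exchanging the flows gives the other inclusion.
\end{proof}

Both theorems come from differentiating an energy of $e^\phi u$. For Theorem \ref{thm_cond} we take
\[
\phi=-\tfrac18F(|x|^2/t)+\alpha\theta(t),
\]
where $F$ is a concave truncation of the identity. Concavity gives the truncation error a favourable sign. For Theorem \ref{thm_rate} we work on a short interval $(0,h]$ and take
\[
\phi=h^{-7/8}(1-t/h)^2\,\psi ,
\]
where $\psi$ is $|x|^{3/2}$, modified in the core $|x|\le C\sqrt t$. Since $7/8>3/4$, this weight is large at the scale $|x|\sim\sqrt h$ of the core. Since $7/8<1$, its convexity in time outweighs its lack of convexity in space far from the origin, where $M_t$ is not close to a cone.

\subsection{Organization}
Section \ref{sec_prelim} constructs $u$ and proves the energy inequality. Theorem \ref{thm_cond} is proved in Section \ref{sec_cond} and Theorem \ref{thm_rate} in Section \ref{sec_rate}. These two sections are independent of each other.

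\section{Preliminaries}\label{sec_prelim}

We write $g,\nabla,\Delta$ for the metric, connection and Laplacian of the hypersurface at hand, $\nu$ for a unit normal, and $\vec A$ for the vector valued second fundamental form. We set $HA=\langle\vec H,\vec A\rangle$. The derivative along normal trajectories is $\partial_t$, and $L=\partial_t+\Delta$. Euclidean derivatives in space and time are $D$ and $D_t$. Positive constants $c,C$ may depend on the flows and change from line to line.

Along a backwards flow,
\begin{equation}\label{evol}
\partial_tg=2HA,\qquad \partial_t\,d\mathrm{Vol}=H^2\,d\mathrm{Vol},
\end{equation}
and the restriction of an ambient function $U$ satisfies
\begin{equation}\label{ambient}
\nabla^2U=D^2U|_{TM_t}+\langle DU,\vec A\rangle,\qquad LU=D_tU+\operatorname{tr}D^2U-D^2U(\nu,\nu).
\end{equation}
Huisken's monotonicity formula \cite{Huisken} gives $\mathrm{Area}(M_t\cap B(x,r))\le Cr^n$ for all balls. The flow stays in a bounded set, and $\rho^{-2}\le t^{-3/4}|x|^{-1/2}$. Hence
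\begin{equation}\label{area}
\rho\le C\ \text{ on }M_t,\qquad \mathrm{Area}(M_t)\le C,\qquad\int_0^T\!\!\int_{M_t}\rho^{-2}<\infty .
\end{equation}

\subsection{Structure of the flows and their distance}
Let $\mathrm{Cyl}(p,r)$ denote a copy of $B^n(0,r)\times(-r,r)$ centred at $p$.

\begin{theorem}[{Pseudolocality \cite[Theorem 1.5]{INS} and interior estimates \cite{EH}}]\label{thm_pseudo}
Let $(N_s)_{s\in[0,S)}$ be a smooth compact MCF. There are $\varepsilon,\delta>0$, depending only on $n$ and a bound for the area ratios, such that the following holds. If $p\in N_0$ and $N_0\cap\mathrm{Cyl}(p,r)$ is an $\varepsilon$-Lipschitz graph over the base, then $N_s\cap\mathrm{Cyl}(p,\delta r)$ is a $1$-Lipschitz graph for $s<\min\{S,\delta^2r^2\}$. Over the ball of radius $\delta r/2$, each derivative of the graph function is bounded in terms of its order, $n$, $\delta r$ and a positive lower bound for $s$.
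\end{theorem}

Put $\mathbb H=(\R^{n+1}\times[0,\infty))\setminus\{(0,0)\}$. We call $f$ \textbf{homogeneous of degree $p$} if it is smooth on $\mathbb H$ and $f(sx,s^2t)=s^pf(x,t)$ for $s>0$. A function on the flow has \textbf{order $p$} if
\[
|\nabla^i\partial_t^jf|\le C_{ij}\,\rho^{p-i-2j}\qquad\text{for all }i,j\ge0 .
\]
Let $\Sigma$ and $\mathcal C$ be the shrinker and cone of $M_t$. Set $\Sigma_t=\sqrt t\,\Sigma$ for $t>0$, and $\Sigma_0=\mathcal C$. The next lemma is well known (compare \cite{CS}), and applies equally to $M^2_t$ with its own shrinker.

\begin{lemma}[Structure near an AC singularity]\label{lem_struct}\leavevmode
\begin{enumerate}
\item As $h\to0$, the flows $M^{(h)}_t=h^{-1/2}M_{ht}$ converge to $\Sigma_t$ smoothly, with multiplicity one, on compact subsets of $\mathbb H$.
\item We have $|\vec A|\le C/\rho$, the function $H^2$ has order $-2$, and homogeneous functions of degree $p$ restrict to functions of order $p$.
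\item Every component of $\Sigma$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t>0$ this is Definition \ref{def_AC}, so consider a point $(x_0,0)$ with $x_0\neq0$. Suppose $x_0\in\mathcal C$. Choose first $r$ and then $s<\delta^2r^2$ small. For all small $h$, the slice $M^{(h)}_s$ is then an $\varepsilon$-Lipschitz graph in a cylinder of radius $r$ about one of its points, which lies within $\delta r/10$ of $x_0$. Apply Theorem \ref{thm_pseudo} to the forward flow from this slice. In a fixed neighbourhood of $x_0$, the slices $M^{(h)}_t$ with $t\le s/2$ are graphs with uniform bounds on all derivatives. By Arzel\`a--Ascoli, the convergence is smooth up to $t=0$. If $x_0\notin\mathcal C$, then $M^{(h)}_s$ misses a fixed ball about $x_0$ when $s$, and then $h$, are small. By comparison with a shrinking sphere, the flows miss a fixed neighbourhood of $(x_0,0)$.

(2) These bounds are scale invariant. At points where $\rho$ is small, rescale so that $\rho=1$ and use (1). The rest of the flow is compact and smooth.

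(3) Suppose $\Sigma'$ is a compact component. Then $\Sigma''=\Sigma\setminus\Sigma'$ is non-empty. The distance $\sqrt t\,\mathrm{dist}(\Sigma',\Sigma'')$ between $\sqrt t\,\Sigma'$ and $\sqrt t\,\Sigma''$ strictly decreases along the forward flow, contrary to the avoidance principle.
\end{proof}

\begin{lemma}[Truncated distance]\label{lem_u}
There is a smooth function $u$ on $(M_t)_{t\in(0,T]}$, vanishing exactly on $M^1_t\cap M^2_t$, such that
\begin{equation}\label{u_bounds}
|u|\le C\rho,\quad|\nabla u|\le C,\quad|\nabla^2u|\le\frac C\rho,\quad
|Lu|\le C\Big(\frac{|u|}{\rho^2}+\frac{|\nabla u|^2}{\rho}\Big).
\end{equation}
If $M^1_0=M^2_0$, then also $|u|\le C\sqrt t$.
\end{lemma}

\begin{proof}
For $t>0$, the hypersurface $M^2_t$ is the boundary of a compact region. Let $d(\cdot,t)$ be the corresponding signed distance. Apply Lemma \ref{lem_struct}(1) to $M^2_t$ and rescale as in the proof of (2). This gives $c_0\in(0,1/6)$ such that $d$ is smooth on $\{|d|<3c_0\rho\}$, with $|D^2d|+|D_td|\le C/\rho$ there.

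Let $\chi$ be smooth, odd and non-decreasing, with $\chi(s)=s$ on $[0,c_0]$ and $\chi$ constant on $[2c_0,\infty)$. Set
\[
U=\rho\,\chi(d/\rho),\qquad u=U|_{M_t}.
\]
Then $U$ is smooth on all of $\R^{n+1}\times(0,T]$, with $|U|\le C\rho$, $|DU|\le C$ and $|D^2U|+|D_tU|\le C/\rho$. By \eqref{ambient}, the first three bounds hold and $|Lu|\le C/\rho$. The latter implies the fourth bound where $|d|\ge c_0\rho$, because $|u|\ge c_0\rho$ there.

Where $|d|<c_0\rho$ we have $U=d$. Let $k_1,\dots,k_n$ be the principal curvatures of $M^2_t$ at the nearest point. Then $D_td=-\sum k_i$, and $D^2d$ has eigenvalues $k_i/(1+k_id)$ and $0$. So \eqref{ambient} becomes
\[
Lu=-u\sum_i\frac{k_i^2}{1+k_id}-D^2d(\nu,\nu).
\]
The sum is $O(\rho^{-2})$. The vector $Dd$ lies in the kernel of $D^2d$, and the component of $\nu$ orthogonal to $Dd$ has squared length $1-\ip{\nu}{Dd}^2=|\nabla u|^2$. Thus $|D^2d(\nu,\nu)|\le C|\nabla u|^2/\rho$, which proves \eqref{u_bounds}.

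Finally, both flows have speed at most $C/\sqrt t$, so $M^i_t$ is within Hausdorff distance $C\sqrt t$ of $M^i_0$. If $M^1_0=M^2_0$, this gives $|u|\le C|d|\le C\sqrt t$ on $M_t$.
\end{proof}

\subsection{A weighted energy inequality}
Given smooth functions $\phi$ and $\mu$ on the flow, define
\begin{gather*}
w=e^\phi u,\qquad Z=\partial_t-2\nabla\phi\cdot\nabla,\qquad q=|\nabla\phi|^2-\partial_t\phi,\\
b=\tfrac12(H^2-\mu),\qquad m=b-\Delta\phi,\qquad E(t)=\int_{M_t}\big(|\nabla w|^2-qw^2\big).
\end{gather*}

\begin{lemma}[Energy inequality]\label{lem_energy}
For $t>0$ we have $E'(t)\ge\int_{M_t}Q$, where
\begin{gather*}
Q=P(\nabla w,\nabla w)+Vw^2-e^{2\phi}(Lu)^2,\\
P=4\nabla^2\phi-2HA+\mu g,\qquad V=-Zq-\mu q+\Delta m-b^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $X=\Delta w+qw$ and $Y=Zw+mw$. Expanding $L(e^{-\phi}w)$ gives $X+Y=e^\phi Lu+bw$. Note that $H^2-2\Delta\phi=2m+\mu$. By \eqref{evol} and the divergence theorem, every smooth $f$ therefore satisfies
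\[
\frac d{dt}\int_{M_t}f=\int_{M_t}\big(Zf+(2m+\mu)f\big).
\]
Also by \eqref{evol},
\[
Z|\nabla w|^2=2\ip{\nabla w}{\nabla Zw}+(4\nabla^2\phi-2HA)(\nabla w,\nabla w).
\]
Taking $f=|\nabla w|^2-qw^2$ and then integrating by parts, we find
\begin{align*}
E'&=\int_{M_t}P(\nabla w,\nabla w)-(Zq+\mu q)w^2+2\ip{\nabla w}{\nabla Y-w\nabla m}-2qwY\\
&=\int_{M_t}P(\nabla w,\nabla w)+(V+b^2)w^2-2XY .
\end{align*}
It remains to note that $2XY\le\frac12(X+Y)^2\le e^{2\phi}(Lu)^2+b^2w^2$.
\end{proof}

\section{Conditional backwards uniqueness}\label{sec_cond}

\begin{proof}[Proof of Theorem \ref{thm_cond} (Conditional uniqueness)]
Let $\varepsilon=\beta/3$. Take a smooth concave function $F$ with $F(s)=s$ for $s\le R^2$ and $F$ constant for $s\ge4R^2$, so that $0\le F'\le1$. The function $\phi_0=-\frac18F(|x|^2/t)$ is homogeneous of degree $0$. Since $F''\le0$ and $\nabla^2|x|^2=2g+2\langle x,\vec A\rangle$,
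\[
4\nabla^2\phi_0-2HA\ \ge\ -\frac gt-2F'\ip{\vec H+\frac x{2t}}{\vec A}-2(1-F')HA .
\]
The last term is supported in $\{|x|\ge R\sqrt t\}$, so its norm is at most $C/(R^2t)$ with $C$ independent of $R$. Fix $R$ so that this is at most $\varepsilon/(2t)$. The middle term is supported in $\{|x|\le2R\sqrt t\}$. It is $o(1/t)$ as $t\to0$, because $M_t/\sqrt t$ converges to a solution of the shrinker equation. Hence there is a constant $K\ge0$ such that
\begin{equation}\label{P_pos}
4\nabla^2\phi_0-2HA+\mu g\ge0\quad\text{for }0<t\le T,\qquad\text{where }\mu=\frac{1+\varepsilon}t+K .
\end{equation}

We apply Lemma \ref{lem_energy} (Energy inequality) with this $\mu$ and with
\[
\phi=\phi_0+\alpha\theta(t),\qquad\theta(t)=\int_t^Ts^{-1-2\varepsilon}e^{-Ks}\,ds,\qquad\alpha\ge1 .
\]
The constants below do not depend on $\alpha$. By \eqref{P_pos}, $P\ge0$. We have $q=q_0-\alpha\theta'$, where $q_0=|\nabla\phi_0|^2-\partial_t\phi_0$ has order $-2$, while $Z$, $b$ and $m$ do not involve $\alpha$. Therefore
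\[
V\ge\alpha(\theta''+\mu\theta')-Ct^{-2}=\alpha\varepsilon\,t^{-2-2\varepsilon}e^{-Kt}-Ct^{-2}\ge(c\alpha-C)\,t^{-2}.
\]
To bound the last term of $Q$, integrate by parts as in the Gagliardo--Nirenberg inequality and use \eqref{u_bounds}:
\[
\int_{M_t}|\nabla u|^4=-\int_{M_t}u\operatorname{div}\big(|\nabla u|^2\nabla u\big)\le\frac C{\sqrt t}\int_{M_t}|u|\,|\nabla u|^2 .
\]
Cauchy--Schwarz gives $\int|\nabla u|^4\le Ct^{-1}\int u^2$, so $\int(Lu)^2\le Ct^{-2}\int u^2$ by \eqref{u_bounds}. As $\phi_0$ is bounded, it follows that $\int e^{2\phi}(Lu)^2\le Ct^{-2}\int w^2$. Since also $w^2\ge cu^2$, for all large $\alpha$ we obtain
\begin{equation}\label{E_growth}
E'(t)\ge c\alpha\int_{M_t}u^2 .
\end{equation}

At $t=T$ we have $\theta=0$ and $q\ge q_0$, so $E(T)\le C$. At the times $t_j$ we use $\theta\le Ct^{-2\varepsilon}$ and \eqref{decay}: for fixed $\alpha$,
\[
-E(t_j)\le\int_{M_{t_j}}qw^2\le C\alpha\,t_j^{-1-2\varepsilon}\exp\big(C\alpha t_j^{-2\varepsilon}-t_j^{-3\varepsilon}\big)\longrightarrow0 .
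\]
Integrating \eqref{E_growth} over $[t_j,T]$ and letting $j\to\infty$ gives $\int_0^T\!\int_{M_t}u^2\le C/\alpha$. Now let $\alpha\to\infty$.
\end{proof}

\section{Rate of convergence for flows with the same singular slice}\label{sec_rate}

\subsection{A weight on the shrinker}
On $\mathcal C\setminus\{0\}$ we have $|\nabla|y||=1$ and $\nabla^2|y|^2=2g$. Hence
\begin{equation}\label{cone}
\nabla|y|^{3/2}\neq0,\qquad\nabla^2|y|^{3/2}\ge\tfrac34|y|^{-1/2}g\qquad\text{on }\mathcal C\setminus\{0\}.
\end{equation}
A weaker form of this convexity can be carried from the ends of $\Sigma$ to any given point.

\begin{lemma}[Pseudoconvex weight]\label{lem_weight}
For each $y_0\in\Sigma$ there are smooth functions $\Psi>0$ and $\Lambda$ on $\R^{n+1}$, equal to $|y|^{3/2}$ and $0$ respectively outside a compact set, and a number $\gamma\in(0,\Psi(y_0))$, such that on $\Sigma\cap\{\Psi\ge\gamma\}$
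\begin{equation}\label{pseudo}
\nabla^2\Psi+\Lambda g>0,\qquad(\nabla^2\Psi-\Lambda g)(\nabla\Psi,\nabla\Psi)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0>0$ be smooth and equal to $|y|^{3/2}$ for $|y|\ge1$. Since $\Sigma$ is asymptotic to $\mathcal C$, \eqref{cone} gives $S>0$ such that $\nabla f_0\ne0$ and $\nabla^2f_0>0$ on $\Sigma\cap\{f_0\ge S\}$.

By Lemma \ref{lem_struct}(3), an arc in $\Sigma$ joins $y_0$ to $\{f_0>S\}$. Extend its velocity to a compactly supported vector field on $\R^{n+1}$ tangent to $\Sigma$. Its flow gives a compactly supported diffeomorphism $\Theta$ with $\Theta(\Sigma)=\Sigma$ and $f_0(\Theta(y_0))>S$. Put $f=f_0\circ\Theta$. On $\Sigma\cap\{f\ge S\}$ we have $\nabla f\ne0$ everywhere, and $\nabla^2f>0$ outside a compact set. So there is a non-negative $\eta\in C_c^\infty(\R)$ such that
\[
B:=\nabla^2f+\eta(f)|\nabla f|^2g>0\qquad\text{on }\Sigma\cap\{f\ge S\}.
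\]

Let $G$ solve $G''=2\eta G'$ with $G(s)=s$ for large $s$. Then $0<G'\le1$ and $G(s)\ge s$. Set
\[
\Psi=G(f),\qquad\gamma=G(S),\qquad\Lambda=G'(f)\,\eta(f)\,|\nabla f|^2,
\]
and extend $\Lambda$ off $\Sigma$ with compact support. With $e=\nabla f/|\nabla f|$ we have $\nabla^2\Psi=G'\nabla^2f+2\Lambda\,e\otimes e$. Hence $\nabla^2\Psi+\Lambda g\ge G'B$ and $(\nabla^2\Psi-\Lambda g)(e,e)=G'B(e,e)$.
\end{proof}

We transfer this weight to the flow by setting
\[
\psi(x,t)=t^{3/4}\,\Psi(x/\sqrt t),\qquad\lambda(x,t)=t^{-1/4}\,\Lambda(x/\sqrt t).
\]
Where $|x|/\sqrt t$ is large, $\psi=|x|^{3/2}$ and $\lambda=0$. Thus $\psi$ and $\lambda$ are homogeneous of degrees $3/2$ and $-1/2$, and $\psi$ is comparable to $\rho^{3/2}$.

The pair $(\psi,\lambda)$ satisfies the strict inequalities \eqref{pseudo} at all points of the flow $\Sigma_t$ in the compact set $\{\rho=1,\ \psi\ge\gamma t^{3/4}\}$. For $t>0$ this is Lemma \ref{lem_weight}, and for $t=0$ it is \eqref{cone}. By Lemma \ref{lem_struct}(1) and scaling, there is $r>0$ such that on $M_t\cap\{\rho\le r,\ \psi\ge\gamma t^{3/4}\}$
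\begin{equation}\label{pseudo_flow}
\nabla^2\psi+\lambda g\ge c\,\frac{\psi}{\rho^2}\,g,\qquad(\nabla^2\psi-\lambda g)(\nabla\psi,\nabla\psi)\ge c\,\frac{\psi^3}{\rho^4}.
\end{equation}

\subsection{Rate of convergence at all scales}

\begin{proof}[Proof of Theorem \ref{thm_rate} (Rate of convergence)]
Fix $y_0\in\Sigma$ and take $\psi,\lambda,\gamma,r$ as above. For small $h>0$ we apply Lemma \ref{lem_energy} (Energy inequality) on $(0,h]$ with
\[
\phi=a\psi,\qquad\mu=\frac1{2h}+4a\lambda,\qquad a(t)=h^{-7/8}(1-t/h)^2 .
\]
Constants may depend on $y_0$, but not on $h$ unless so marked. The function $a(t)t^{3/4}$ attains its maximum $\kappa$ on $[0,h]$ at $t=3h/11$, and $\kappa$ is a fixed positive multiple of $h^{-1/8}$. Let $\Omega$ be the part of the flow where $0<t\le h$ and $\phi\ge\gamma\kappa$.

\medskip
\noindent\emph{Step 1: $Q\ge w^2$ on $\Omega$ when $h$ is small.}
On $\Omega$ we have $t<h$, $\psi\ge\gamma t^{3/4}$ and $\phi\ge1$. Put
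\[
\ell=\frac2{h-t},\qquad\sigma=\frac\phi{\rho^2}.
\]
Then $a'=-\ell a$, $a''=\frac12\ell^2a$, $\frac1{2h}\le\frac\ell4$ and $\rho^{-2}\le\sigma$. Since $\psi$, $\lambda$ and $H^2$ have orders $3/2$, $-1/2$ and $-2$,
\begin{gather*}
|\nabla\phi|\le C\sigma\rho,\qquad|\nabla^2\phi|+|a\lambda|\le C\sigma,\qquad|\Delta m|+b^2\le C(\ell^2+\sigma^2),\\
\partial_t\phi=-\ell\phi+O(\sigma),\qquad\nabla\partial_t\phi=-\ell\nabla\phi+O(\sigma/\rho),\\
\partial_t^2\phi=\tfrac12\ell^2\phi+O(\ell\sigma+\sigma^2).
\end{gather*}
The definitions of $Z$ and $q$, together with \eqref{evol}, give
\begin{equation}\label{Zq}
-Zq=\partial_t^2\phi-4\ip{\nabla\phi}{\nabla\partial_t\phi}+(4\nabla^2\phi+2HA)(\nabla\phi,\nabla\phi).
\end{equation}
Substituting into the definition of $V$, we get
\[
V=\Big(\frac\ell2-\mu\Big)\ell\phi+\big(4\nabla^2\phi+(4\ell-\mu)g\big)(\nabla\phi,\nabla\phi)+O(\ell^2+\sigma^2).
\]
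The contribution $-4a\lambda\ell\phi$ to the first term is also $O(\sigma^2)$. Indeed, where $\lambda\neq0$ we have $\rho^2\le Ch$, and hence $\psi\le Ch^{3/4}$. The condition $\phi\ge\gamma\kappa$ then forces $1-t/h\ge c$, so that $\ell\le C/h\le C\rho^{-2}$.

Next, \eqref{u_bounds} and $e^\phi\nabla u=\nabla w-w\nabla\phi$ give
\[
e^{2\phi}(Lu)^2+2|HA|\,|\nabla w|^2\le CN,\qquad N:=\rho^{-2}|\nabla w|^2+(\ell^2+\sigma^2)w^2 .
\]
Combining these estimates and using $\frac1{2h}\le\frac\ell4$, we arrive at
\begin{align*}
Q\ \ge\ &\Big[\frac g{2h}+4a(\nabla^2\psi+\lambda g)\Big](\nabla w,\nabla w)\\
&+\Big[\frac{\ell^2\phi}4+4a^3(\nabla^2\psi-\lambda g)(\nabla\psi,\nabla\psi)\Big]w^2-CN .
\end{align*}
We claim that the first bracket is at least $c\sigma g=c\phi\rho^{-2}g$, and the second at least $c\phi(\ell^2+\sigma^2)$. Where $\rho\le r$, this follows from \eqref{pseudo_flow}. Where $\rho\ge r$, we have $\sigma\le Ch^{-7/8}$, which is much smaller than $1/h$ and $\ell$. There the second summands in the brackets, being $O(\sigma)$ and $O(\phi\sigma^2)$, are dominated by the first summands, and the claim follows again.

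Thus $Q\ge(c\phi-C)N$. Since $\phi\ge\gamma\kappa\to\infty$ as $h\to0$, Step 1 is proved.

\medskip
\noindent\emph{Step 2: integration.}
Outside $\Omega$ a crude bound suffices. As $\rho\le C$, for all $0<t\le h$ we have
\[
|\nabla^i\partial_t^j\phi|\le C_{ij}h^{-1-j}\rho^{-i-2j},\qquad|\nabla^i\mu|\le C_ih^{-1}\rho^{-2-i}.
\]
Hence $|P|\le Ch^{-1}\rho^{-2}$ and, by \eqref{Zq}, $|V|\le Ch^{-3}\rho^{-4}$. By \eqref{u_bounds} we also have $|w|\le C\rho e^\phi$, $|\nabla w|\le Ch^{-1}e^\phi$ and $|Lu|\le C/\rho$. Therefore
\[
|Q|\le Ch^{-3}\rho^{-2}e^{2\gamma\kappa}\qquad\text{outside }\Omega .
\]
At $t=h$ both $\phi$ and $q$ vanish, so $E(h)=\int_{M_h}|\nabla u|^2\le C$. At the other end we use the hypothesis $M^1_0=M^2_0$, through the bound $|u|\le C\sqrt t$ of Lemma \ref{lem_u}. For fixed $h$, the function $\phi$ is bounded and $|q|\le C_h\rho^{-1/2}\le C_ht^{-1/4}$. So
\[
-E(t)\le\int_{M_t}qw^2\le C_ht^{3/4}\longrightarrow0\qquad\text{as }t\to0 .
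\]
Integrating $E'\ge\int Q$ over $(0,h]$, and using Step 1 and \eqref{area}, we conclude that
\begin{equation}\label{weighted}
\iint_\Omega e^{2\phi}u^2\le Ch^{-3}e^{2\gamma\kappa}.
\end{equation}

\medskip
\noindent\emph{Step 3: covering.}
Fix $\gamma'\in(\gamma,\Psi(y_0))$. The open set $W=\{\Psi>\gamma'\}\subseteq\R^{n+1}$ contains $y_0$ and has compact complement. The ratio $a(t)t^{3/4}/\kappa$ is a continuous function of $t/h$ alone, equal to $1$ at $3/11$. So there is $\delta\in(0,1/11)$, independent of $h$, such that
\[
\phi\ge(\gamma+\delta)\kappa\qquad\text{whenever }\ x/\sqrt t\in W\ \text{ and }\ |t/h-3/11|\le\delta .
\]
By \eqref{weighted}, the integral of $u^2$ over this part of the flow is at most $Ch^{-3}e^{-2\delta\kappa}$.

Now let $y_0$ vary. Finitely many of the sets $W$ cover $\Sigma$. The complement of their union is compact and disjoint from $\Sigma$, so they also cover $M_t/\sqrt t$ for all small $t$. Taking the least of the corresponding numbers $\delta$ and summing, we obtain
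\[
\int_{(3/11-\delta)h}^{(3/11+\delta)h}\int_{M_t}u^2\le Ch^{-3}\exp\big(-ch^{-1/8}\big).
\]
Hence for each small $h$ there is $t\in[h/11,h]$ with $\int_{M_t}u^2\le\exp(-t^{-1/9})$.
\end{proof}

\begin{remark}[Several singular points]\label{rem_several}
Suppose the flows are smooth except for AC singularities at $(x_1,0),\dots,(x_k,0)$. Only the following choices change. Take $\rho$ to be a smooth positive function equal to $\sqrt{|x-x_i|^2+t}$ near each $x_i$. In Section \ref{sec_cond}, replace $\phi_0$ by $\sum_i\phi_0(x-x_i,t)$. For small $t$, the gradients of the summands have disjoint supports.

In Section \ref{sec_rate}, apply Lemma \ref{lem_weight} at one point of each shrinker, and multiply each triple $(\Psi,\Lambda,\gamma)$ by a positive constant so that the numbers $\gamma$ agree. Take $\psi$ and $\lambda$ as before near each $x_i$. Away from these points, let $\lambda=0$ and extend $\psi$ as any smooth positive function of $x$. This is allowed because Step 1 used no convexity of $\psi$ on $\{\rho\ge r\}$.
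\end{remark}

\end{document}
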